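\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sep}{sep}

\begin{document}


\title{Holomorphic motions, Assouad dimension and the Assouad spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the reciprocal of the Assouad dimension is inf-harmonic along every holomorphic motion, which answers a question of Menssen and Younsi. We also determine exactly how the upper Assouad spectrum can vary, and in particular which functions arise from the upper Minkowski and quasi-Assouad dimensions. As applications, we find all pairs of spectra that can be related by a planar quasiconformal map of given dilatation, and we extend Smirnov's bound for quasicircles to the Assouad dimension.
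\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Throughout, $D(z,r)$ is the open disk in $\CC$ with centre $z$ and radius $r$, and $\DD:=D(0,1)$. We adopt the conventions $1/0=\inf\emptyset=\infty$.

\begin{definition}
A \emph{holomorphic motion} of a set $E\subset\CC$ is a family of injections $f_\lambda:E\to\CC$, indexed by $\lambda\in\DD$, such that $f_0$ is the identity and $\lambda\mapsto f_\lambda(z)$ is holomorphic for every $z\in E$. We put $E_\lambda:=f_\lambda(E)$, and also refer to $\lambda\mapsto E_\lambda$ as the motion.
\end{definition}

This notion goes back to Ma\~n\'e, Sad and Sullivan \cite{MSS83}. Since the work of Astala \cite{As94}, it has been a basic tool for measuring how quasiconformal maps distort dimension. Fuhrer, Ransford and Younsi \cite{FRY23} identified the class of functions that lies behind such estimates.

\begin{definition}
A function $u:\DD\to[0,\infty)$ is \emph{inf-harmonic} if it is the pointwise infimum of some family of harmonic functions on $\DD$.
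\end{definition}

They proved that $1/\dim(E_\lambda)$ is inf-harmonic, or identically infinite, when $\dim$ is the packing dimension or the upper Minkowski dimension $\overline{\dim}_M$. For the packing dimension they also proved the converse. The result depends on the choice of dimension: Ransford and Younsi \cite{RY26} have shown that it fails for the Hausdorff and lower Minkowski dimensions.

Menssen and Younsi \cite{MY26} established inf-harmonicity for the quasi-Assouad dimension $\dim_{qA}$, and asked whether it holds for the Assouad dimension $\dim_A$. They also recorded that the characterization of the functions $\overline{\dim}_M(E_\lambda)$ was open. We solve both problems here. The definitions of these dimensions are recalled in \S\ref{S:dimension}.

Our first theorem answers their question, and needs no boundedness assumption.

\begin{theorem}\label{T:Assouad}
Let $\lambda\mapsto E_\lambda$ be a holomorphic motion of a set $E\subset\CC$. Unless $\dim_A(E_\lambda)$ vanishes identically, the function $\lambda\mapsto1/\dim_A(E_\lambda)$ is inf-harmonic on $\DD$.
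\end{theorem}

\begin{corollary}
The function $\lambda\mapsto\dim_A(E_\lambda)$ is subharmonic on $\DD$. In particular, it has no strict local maximum.
\end{corollary}

\begin{proof}
A non-zero inf-harmonic function is positive, continuous and superharmonic \cite[\S4]{FRY23}, and $t\mapsto1/t$ is convex and decreasing on $(0,\infty)$.
\end{proof}

Between the upper Minkowski and quasi-Assouad dimensions lies a one-parameter family of dimensions, the \emph{upper Assouad spectrum} \cite{FY18,FHHTY19}. We denote it by $\dim^\theta$, where $0\le\theta<1$. It equals $\overline{\dim}_M$ at $\theta=0$ and increases to $\dim_{qA}$ as $\theta\to1$. Its variation is described by pairs of harmonic functions.

\begin{definition}
A pair $(b,c)$ of harmonic functions on $\DD$ is \emph{admissible} if $1/2\le b\le c$ on $\DD$.
\end{definition}

\begin{theorem}\label{T:spectrum}
Let $\lambda\mapsto E_\lambda$ be a holomorphic motion of a bounded set $E\subset\CC$. Then there is a (possibly empty) family $\cF$ of admissible pairs such that
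\begin{equation}\label{E:formula}
\frac1{\dim^\theta(E_\lambda)}=\inf_{(b,c)\in\cF}\max\bigl\{b(\lambda),\,(1-\theta)c(\lambda)\bigr\}
\quad(\lambda\in\DD,\ 0\le\theta<1).
\end{equation}
\end{theorem}

Taking $\theta=0$, and then the infimum over $\theta$, we obtain
\begin{equation}\label{E:endpoints}
\frac1{\overline{\dim}_M(E_\lambda)}=\inf_{\cF}c(\lambda)
\quad\text{and}\quad
\frac1{\dim_{qA}(E_\lambda)}=\inf_{\cF}b(\lambda).
\end{equation}
So the inf-harmonicity theorems of \cite{FRY23} and \cite{MY26} for these two dimensions are the endpoint cases of \eqref{E:formula}. The next result shows that nothing more can be said about the spectrum.

\begin{theorem}\label{T:converse}
For every family $\cF$ of admissible pairs, there is a holomorphic motion $\lambda\mapsto E_\lambda$ of a compact set for which \eqref{E:formula} holds.
\end{theorem}

For constant $b$ and $c$, Theorems~\ref{T:spectrum} and~\ref{T:converse} reduce to Rutar's classification of the upper Assouad spectra of planar sets \cite{Ru24}. At the endpoints, they give the following characterization.

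\begin{corollary}\label{C:Minkowski}
Let $d_0,d_1:\DD\to(0,2]$. There is a holomorphic motion of a compact set with
\[
\overline{\dim}_M(E_\lambda)=d_0(\lambda)\quad\text{and}\quad\dim_{qA}(E_\lambda)=d_1(\lambda)\quad(\lambda\in\DD)
\]
if and only if $d_0\le d_1$ and both $1/d_0$ and $1/d_1$ are inf-harmonic.
\end{corollary}

\begin{proof}
Necessity is contained in \eqref{E:endpoints}. For sufficiency, let $\cF$ consist of all admissible pairs with $b\ge1/d_1$ and $c\ge1/d_0$. If $b$ and $c$ are any harmonic majorants of $1/d_1$ and $1/d_0$, then $(c,c)$ and $(b,b+c)$ belong to $\cF$. Hence $\inf_\cF c=1/d_0$ and $\inf_\cF b=1/d_1$, and we apply Theorem~\ref{T:converse}.
\end{proof}

Between the endpoints, the maximum principle breaks down.

\begin{corollary}
For each $\theta\in(0,1)$, there is a holomorphic motion of a compact set such that $\lambda\mapsto\dim^\theta(E_\lambda)$ is not subharmonic.
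\end{corollary}

\begin{proof}
Let $b:=1+\frac\theta2\Re\lambda$ and $c:=(1-\frac\theta2\Re\lambda)/(1-\theta)$. This pair is admissible, because $(1+\frac\theta2)(1-\theta)\le1-\frac\theta2$. Theorem~\ref{T:converse} gives a motion with $\dim^\theta(E_\lambda)=1/(1+\frac\theta2|\Re\lambda|)$. This function is non-constant and attains its maximum at $0$.
\end{proof}

For the Assouad dimension itself, we obtain a converse under one extra hypothesis.

\begin{theorem}\label{T:converseA}
Let $d:\DD\to(0,2]$, and suppose that $1/d$ is inf-harmonic and that $\sup_\DD d<2$. Then there is a holomorphic motion of a compact set such that $\dim_A(E_\lambda)=\overline{\dim}_M(E_\lambda)=d(\lambda)$ for all $\lambda\in\DD$.
\end{theorem}

If $1/d$ is inf-harmonic and $d\not\equiv2$, then Harnack's inequality shows that $d(\rho\lambda)$ satisfies the extra hypothesis for every $\rho\in(0,1)$. Thus Theorem~\ref{T:Assouad} is optimal on every smaller disk. We do not know whether it is optimal on the whole of $\DD$; see \S\ref{S:open}.

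We come now to quasiconformal maps. A quasiconformal homeomorphism of $\CC$ is called \emph{$k$-quasiconformal} if its Beltrami coefficient is bounded by $k\in[0,1)$, and we then write $K:=(1+k)/(1-k)$. Given $\alpha\in(0,2]$ and $\theta\in[0,1)$, define $\alpha^*\in(0,2]$ and $\theta^*\in[0,1)$ by
\begin{equation}\label{E:star}
\frac1{\alpha^*}-\frac12=K\Bigl(\frac1\alpha-\frac12\Bigr),
\qquad
\frac{\theta^*}{1-\theta^*}=\frac{K\alpha^*}{\alpha}\cdot\frac{\theta}{1-\theta}.
\end{equation}

\begin{theorem}\label{T:distortion}
Let $F:\CC\to\CC$ be $k$-quasiconformal, let $E$ be bounded, and suppose that $\alpha:=\dim^\theta(E)>0$. Then
\[
\dim^{\theta^*}(F(E))\ge\alpha^*.
\]
For all $k,\alpha,\theta$, the conclusion becomes false if $\alpha^*$ is increased or $\theta^*$ is decreased.
\end{theorem}

The previous best estimate is due to Chrontsios Garitsis and Tyson \cite{CT23}. It has the factor $K$ in place of $K\alpha^*/\alpha$ in \eqref{E:star}, and so it is strictly weaker whenever $k>0$, $\theta>0$ and $\alpha<2$. For example, if $K=2$, $\alpha=1$ and $\theta=1/2$, then it guarantees the value $\alpha^*=2/3$ from the parameter $2/3$ onwards, whereas $\theta^*=4/7$. The same authors proved Astala's inequality for the Assouad dimension \cite{CT23}, and have recently studied the lower dimension \cite{CT26}.

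Theorem~\ref{T:distortion}, applied to $F$ and to $F^{-1}$, turns out to be the only constraint linking the two spectra. Call $\varphi:[0,1)\to(0,2]$ a \emph{profile} if $\varphi(\theta)$ is non-decreasing and $(1-\theta)\varphi(\theta)$ is non-increasing. By \eqref{E:formula}, every non-zero spectrum is a profile.

\begin{theorem}\label{T:pairs}
Let $\varphi,\psi$ be profiles and let $k\in[0,1)$. The following are equivalent.
\begin{enumerate}[\normalfont(i)]
\item There are a compact set $E$ and a $k$-quasiconformal map $F:\CC\to\CC$ with $\dim^\theta(E)=\varphi(\theta)$ and $\dim^\theta(F(E))=\psi(\theta)$ for all $\theta\in[0,1)$.
\item For each $\theta\in[0,1)$ we have $\psi(\theta^*)\ge\alpha^*$, where $\alpha:=\varphi(\theta)$, and the same holds with $\varphi$ and $\psi$ interchanged.
\end{enumerate}
\end{theorem}

Our last result concerns \emph{$k$-quasicircles}, the images of $\RR$ under $k$-quasiconformal maps of $\CC$. The bound below is due to Smirnov \cite{Sm10} for the Hausdorff dimension, and to Menssen and Younsi \cite{MY26} for the quasi-Assouad dimension.

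\begin{theorem}\label{T:Smirnov}
Every $k$-quasicircle has Assouad dimension at most $1+k^2$.
\end{theorem}

The strategy is that of \cite{FRY23}. Logarithms of distances between moving points are harmonic in $\lambda$, and from them one builds a majorant of $1/\dim(E_\lambda)$ that is exact at a prescribed parameter. The new point is to work with finite subsets and their nearest-neighbour distances, in place of packings by disks of unequal radii. This requires no gap between the two scales in the definition of $\dim_A$, and it produces a single pair of harmonic functions that controls all values of $\theta$ at once.

In \S\ref{S:dimension} we express all our dimensions in terms of finite subsets, and in \S\ref{S:motions} we collect the required facts about holomorphic motions. Theorems~\ref{T:Assouad} and~\ref{T:spectrum} are proved in \S\ref{S:direct}, and their converses in \S\ref{S:converse}. The results on quasiconformal maps are proved in \S\ref{S:qc}, and \S\ref{S:open} contains an open problem.

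\section{Dimensions of Assouad type}\label{S:dimension}

A general reference for this section is Fraser's book \cite{Fr21}.

\subsection{Definitions}
For $X\subset\CC$ and $r>0$, let $N_r(X)$ be the largest cardinality of an $r$-separated subset of $X$, that is, a subset whose points are at mutual distance at least $r$. Up to an absolute factor, this is the usual covering number.

The \emph{Assouad dimension} $\dim_A(E)$ is the infimum of those $s\ge0$ for which there is a constant $C$ such that
\begin{equation}\label{E:def}
N_r\bigl(E\cap D(x,R)\bigr)\le C(R/r)^s
\end{equation}
whenever $x\in E$ and $0<r<R$.

Now let $E$ be bounded. For $0<\theta<1$, the number $\dim^\theta(E)$ is defined in the same way, except that \eqref{E:def} is required only when $0<r\le R^{1/\theta}$ and $R<1$. It is usually written $\overline{\dim}{}_A^{\,\theta}(E)$, and is called the regularized Assouad spectrum in \cite{CT23}. The \emph{quasi-Assouad dimension} is $\dim_{qA}(E):=\sup_{\theta<1}\dim^\theta(E)$. The \emph{upper Minkowski dimension} is the infimum of those $s\ge0$ for which $N_r(E)=O(r^{-s})$ as $r\to0$. We set
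\[
\dim^0:=\overline{\dim}_M\quad\text{and}\quad\dim^1:=\dim_A.
\]

\subsection{A formula in terms of finite subsets}
Let $S\subset\CC$ be a finite set with at least two points, and let $\sep S$ be the least distance between two of them. For $\theta\in[0,1]$, define
\[
\Delta_\theta(S):=\max\Bigl\{\frac{\diam S}{\sep S},\ \Bigl(\frac1{\sep S}\Bigr)^{1-\theta}\Bigr\}.
\]
This quantity is at least $1$. It does not increase when $\theta$ increases, or when $S$ is replaced by a subset. The disks of radius $\frac12\sep S$ centred at the points of $S$ are disjoint, so a comparison of areas gives
\begin{equation}\label{E:trivial}
\#S\le9\Delta_\theta(S)^2.
\end{equation}

\begin{proposition}\label{P:finite}
Let $\theta\in[0,1]$ and $E\subset\CC$, with $E$ bounded if $\theta<1$. Then
\[
\frac1{\dim^\theta(E)}=\liminf_{S\subset E,\ \#S\to\infty}\frac{\log\Delta_\theta(S)}{\log\#S},
\]
where the right-hand side is taken to be $\infty$ if $E$ is finite.
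\end{proposition}

\begin{proof}
By \eqref{E:trivial}, we have $\Delta_\theta(S)\to\infty$ as $\#S\to\infty$. So it suffices to show that $\dim^\theta(E)$ is the infimum of those $s\ge0$ for which there is a constant $C$ with
\begin{equation}\label{E:count}
\#S\le C\Delta_\theta(S)^s\quad(S\subset E,\ 2\le\#S<\infty).
\end{equation}
For $\theta=0$ this is clear, since $\Delta_0(S)$ is comparable to $1/\sep S$.

Let $0<\theta<1$. If $S\subset D(x,R)$ is $r$-separated and $r\le R^{1/\theta}$, then $\Delta_\theta(S)\le2R/r$. Hence \eqref{E:count} implies \eqref{E:def}, with a different constant.

Conversely, assume \eqref{E:def}. Given $S$, put $r:=\sep S$ and
\[
R:=2r\Delta_\theta(S)=2\max\{\diam S,\,r^\theta\}.
\]
Then $r\le R^{1/\theta}$, and $S\subset D(x,R)$ for any $x\in S$. If $R<1$, then \eqref{E:def} gives \eqref{E:count}. If $R\ge1$, we cover $E$ by a fixed finite family of disks of radius $1/2$ centred in $E$, and apply \eqref{E:def} to each of them with $r':=\min\{r,2^{-1/\theta}\}$. Since $1/r'\le\max\{2\Delta_\theta(S),2^{1/\theta}\}$, we obtain \eqref{E:count} again.

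For $\theta=1$ the same argument applies, with $R:=2\diam S$ and no need to distinguish cases.
\end{proof}

\section{Holomorphic motions and harmonic functions}\label{S:motions}

The following theorem combines the extension theorem of Slodkowski \cite{Sl91} with the standard correspondence between holomorphic motions and quasiconformal maps; see \cite[Chapter~12]{AIM09} or \cite[\S3]{FRY23}.

\begin{theorem}\label{T:extension}
Every holomorphic motion of a subset of $\CC$ extends to a holomorphic motion of $\CC$. The extension is continuous on $\DD\times\CC$, and each $f_\lambda$ is $|\lambda|$-quasiconformal. Conversely, every $k$-quasiconformal map of $\CC$ that fixes $0$ and $1$ is equal to $f_k$ for some holomorphic motion of $\CC$.
\end{theorem}

All our dimensions are invariant under similarities, so the normalization in the last sentence is harmless. From now on we write $z_\lambda:=f_\lambda(z)$.

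\begin{corollary}\label{C:qs}
Given a holomorphic motion of $E$ and a compact set $L\subset\DD$, there is $H\ge1$ such that, for all $\lambda_0,\lambda\in L$ and $z,w,w'\in E$,
\[
|z_{\lambda_0}-w_{\lambda_0}|\le|z_{\lambda_0}-w'_{\lambda_0}|
\quad\Longrightarrow\quad
|z_\lambda-w_\lambda|\le H|z_\lambda-w'_\lambda|.
\]
If $E$ is bounded, then also $\sup_{\lambda\in L}\diam E_\lambda<\infty$.
\end{corollary}

\begin{proof}
Extend the motion to $\CC$. The maps $f_\lambda\circ f_{\lambda_0}^{-1}$ with $\lambda_0,\lambda\in L$ are uniformly quasiconformal, hence uniformly quasisymmetric \cite[Theorem~3.5.3]{AIM09}. This gives the first assertion, and the second follows from continuity.
\end{proof}

We shall use Harnack's inequality for a harmonic function $h\ge0$ on $\DD$ in the form
\begin{equation}\label{E:Harnack}
K^{-1}h(0)\le h(\lambda)\le Kh(0)\quad(|\lambda|\le k),
\end{equation}
together with the following consequence.

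\begin{lemma}\label{L:normal}
Let $(h_n)$ be harmonic functions on $\DD$, bounded above at some point $\lambda_0$. Let $\gamma\in\RR$, and suppose that $\liminf_n\min_Lh_n\ge\gamma$ for every compact $L\subset\DD$. Then a subsequence converges locally uniformly to a harmonic function $h\ge\gamma$.
\end{lemma}

\begin{proof}
If $|\lambda_0|<\rho<1$, then $h_n-\gamma+1$ is positive on $D(0,\rho)$ for large $n$. By Harnack's inequality, $(h_n)$ is therefore locally bounded on $\DD$, and so it is a normal family.
\end{proof}

\section{Proofs of Theorems~\ref{T:Assouad} and~\ref{T:spectrum}}\label{S:direct}

Both theorems come from the next lemma.

\begin{lemma}\label{L:main}
Let $\lambda\mapsto E_\lambda$ be a holomorphic motion, and let $\lambda_0\in\DD$.
\begin{enumerate}[\normalfont(i)]
\item If $\dim_A(E_{\lambda_0})>0$, then there is a harmonic function $b\ge1/2$ on $\DD$ such that
\[
\frac1{\dim_A(E_\lambda)}\le b(\lambda)\quad(\lambda\in\DD),
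\]
with equality at $\lambda_0$. If $f_{\overline\lambda}(z)=\overline{f_\lambda(z)}$ for all $z\in E$ and $\lambda\in\DD$, then we may also require that $b(\overline\lambda)=b(\lambda)$.
\item If $E$ is bounded, $\theta\in[0,1)$ and $\dim^\theta(E_{\lambda_0})>0$, then there is an admissible pair $(b,c)$ such that
\[
\frac1{\dim^\eta(E_\lambda)}\le\max\bigl\{b(\lambda),(1-\eta)c(\lambda)\bigr\}\quad(\lambda\in\DD,\ 0\le\eta<1),
\]
with equality at $(\lambda,\eta)=(\lambda_0,\theta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat the two parts together, taking $\theta:=1$ in part (i). By Proposition~\ref{P:finite}, there are finite sets $S_n\subset E$, of cardinality $N_n\to\infty$, such that
\begin{equation}\label{E:choice}
\frac{\log\Delta_\theta(f_{\lambda_0}(S_n))}{\log N_n}\to\frac1{\dim^\theta(E_{\lambda_0})}<\infty.
\end{equation}

Fix $n$ for the moment. Choose $x,y\in S_n$ with $|x_{\lambda_0}-y_{\lambda_0}|=\diam f_{\lambda_0}(S_n)$. For each $z\in S_n$, choose $z'\in S_n\setminus\{z\}$ so as to minimize $|z_{\lambda_0}-z'_{\lambda_0}|$. Set
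\[
R_n(\lambda):=|x_\lambda-y_\lambda|
\quad\text{and}\quad
r_{n,z}(\lambda):=|z_\lambda-z'_\lambda|.
\]
These are moduli of zero-free holomorphic functions. Therefore
\[
a_n:=\frac{\log(1/R_n)}{\log N_n}
\quad\text{and}\quad
b_n:=\frac1{N_n\log N_n}\sum_{z\in S_n}\log\frac{R_n}{r_{n,z}}
\]
are harmonic on $\DD$. Since $r_{n,z}(\lambda_0)\ge\sep f_{\lambda_0}(S_n)$ for every $z$, we have
\begin{equation}\label{E:base}
\max\bigl\{b_n(\lambda_0),\,(1-\theta)(a_n+b_n)(\lambda_0)\bigr\}\le\frac{\log\Delta_\theta(f_{\lambda_0}(S_n))}{\log N_n}.
\end{equation}

Next we bound these functions from below. Let $L\subset\DD$ be a compact set containing $\lambda_0$, and let $H$ be the constant of Corollary~\ref{C:qs}. For $\lambda\in L$ and distinct $z,w\in S_n$, our choices of $x,y$ and $z'$ give
\begin{equation}\label{E:geometry}
|z_\lambda-w_\lambda|\ge\frac{r_{n,z}(\lambda)}H
\quad\text{and}\quad
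|z_\lambda-x_\lambda|\le HR_n(\lambda).
\end{equation}
In particular,
\begin{equation}\label{E:diam}
r_{n,z}(\lambda)\le\diam f_\lambda(S_n)\le2HR_n(\lambda).
\end{equation}
It follows that the disks $D(z_\lambda,r_{n,z}(\lambda)/(2H))$, for $z\in S_n$, are disjoint and lie in $D(x_\lambda,2HR_n(\lambda))$. Comparing areas, we get
\[
\sum_{z\in S_n}\Bigl(\frac{r_{n,z}(\lambda)}{R_n(\lambda)}\Bigr)^2\le16H^4.
\]
By the inequality of the arithmetic and geometric means,
\begin{equation}\label{E:half}
b_n(\lambda)\ge\frac12-\frac{\log(4H^2)}{\log N_n}\quad(\lambda\in L).
\end{equation}

In view of \eqref{E:choice}, \eqref{E:base} and \eqref{E:half}, Lemma~\ref{L:normal} allows us to pass to a subsequence along which $b_n\to b$, where $b$ is harmonic and $b\ge1/2$. Under the symmetry hypothesis in (i), each $b_n$ is invariant under $\lambda\mapsto\overline\lambda$, and hence so is $b$.

In part (ii), the functions $R_n$ are uniformly bounded on $L$, by Corollary~\ref{C:qs}, so $\liminf_n\min_La_n\ge0$. Also $a_n(\lambda_0)$ is bounded above, by \eqref{E:choice}, \eqref{E:base} and \eqref{E:half}, because $\theta<1$. So we may further assume that $a_n\to a$, where $a\ge0$ is harmonic. Put $c:=a+b$. Then $(b,c)$ is admissible.

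We now prove the stated inequalities. Fix $\lambda\in\DD$ and $\epsilon>0$, and take $L:=\{\lambda_0,\lambda\}$. By \eqref{E:diam}, the numbers
\[
t_{n,z}:=\frac1{\log N_n}\log\frac{2HR_n(\lambda)}{r_{n,z}(\lambda)}\quad(z\in S_n)
\]
are non-negative, and their mean tends to $b(\lambda)$. By Markov's inequality, the set
\[
T_n:=\{z_\lambda:z\in S_n,\ t_{n,z}\le b(\lambda)+\epsilon\}\subset E_\lambda
\]
satisfies
\[
\liminf_{n\to\infty}\frac{\#T_n}{N_n}\ge1-\frac{b(\lambda)}{b(\lambda)+\epsilon}>0.
\]
In particular $\log\#T_n/\log N_n\to1$. By \eqref{E:geometry} and \eqref{E:diam},
\[
\sep T_n\ge2R_n(\lambda)N_n^{-b(\lambda)-\epsilon}
\quad\text{and}\quad
\diam T_n\le2HR_n(\lambda),
\]
and consequently
\[
\frac{\diam T_n}{\sep T_n}\le HN_n^{b(\lambda)+\epsilon}
\quad\text{and}\quad
\frac1{\sep T_n}\le N_n^{a_n(\lambda)+b(\lambda)+\epsilon}.
\]
Apply Proposition~\ref{P:finite} to $E_\lambda$, using the sets $T_n$, and let $\epsilon\to0$. The first of these two estimates yields the inequality in (i), and the two together yield the inequality in (ii).

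Finally, letting $n\to\infty$ in \eqref{E:base} and using \eqref{E:choice}, we obtain the reverse inequality at $\lambda_0$ in part (i), and at $(\lambda_0,\theta)$ in part (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Assouad}]
If $\dim_A(E_\lambda)$ is positive at one point, then Lemma~\ref{L:main}(i) shows that it is positive everywhere. The lemma then supplies, for each $\lambda_0\in\DD$, a harmonic majorant of $1/\dim_A(E_\lambda)$ that agrees with it at $\lambda_0$. So $1/\dim_A(E_\lambda)$ is the infimum of these majorants.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:spectrum}]
If $\dim^\theta(E_\lambda)=0$ for all $\lambda\in\DD$ and $\theta\in[0,1)$, take $\cF:=\emptyset$. Otherwise, Lemma~\ref{L:main}(ii) shows that these dimensions are all positive. In this case, let $\cF$ consist of the pairs supplied by the lemma as $(\lambda_0,\theta)$ ranges over $\DD\times[0,1)$.
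\end{proof}

\section{Proofs of Theorems~\ref{T:converse} and~\ref{T:converseA}}\label{S:converse}

As in \cite{As94} and \cite{FRY23}, we use self-similar sets whose contraction ratios depend holomorphically on $\lambda$. Here we stop each construction after finitely many steps, and let a second holomorphic function control the size of the resulting finite set.

Let $n\ge2$ and $\ell\ge1$ be integers, and let
\[
W_n:=\bigl\{(u+iv)/n:u,v\in\{0,\dots,n-1\}\bigr\}.
\]
Given $q,\sigma\in\CC\setminus\{0\}$ with $|q|\le1/(8n)$, define the \emph{block}
\[
B(n,\ell,q,\sigma):=\Bigl\{\sigma\sum_{p=0}^{\ell-1}w_pq^p:(w_0,\dots,w_{\ell-1})\in W_n^\ell\Bigr\}.
\]
Distinct points of $W_n$ are at distance between $1/n$ and $\sqrt2$. Summing a geometric series, we see that the block lies in $D(0,2|\sigma|)$. We see also that, if two words in $W_n^\ell$ first differ in place $p$, then the corresponding points $z,z'$ satisfy
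\begin{equation}\label{E:words}
\frac{|\sigma||q|^p}{2n}\le|z-z'|\le2|\sigma||q|^p.
\end{equation}
Thus the block $B$ has exactly $N:=n^{2\ell}$ points, and
\begin{equation}\label{E:whole}
\diam B\le2|\sigma|,\qquad\sep B\ge\frac{|\sigma||q|^\ell}{2n}.
\end{equation}

\begin{lemma}\label{L:block}
Let $\gamma\ge\beta\ge1/2$, and suppose in addition that $|q|\le n^{-2\beta}$ and $|\sigma|\le\frac12N^{\beta-\gamma}$. Let $\theta\in[0,1]$ and $1/2\le m\le\max\{\beta,(1-\theta)\gamma\}$. Then every subset $T$ of $B(n,\ell,q,\sigma)$ with at least two points satisfies
\[
\#T\le16n^4\Delta_\theta(T)^{1/m}.
\]
\end{lemma}

\begin{proof}
Put $t:=\#T/n^2$. We may suppose that $t\ge1$. Let $p_0$ and $p_1$ be the smallest and the largest place at which the words of two points of $T$ first differ. A point of $T$ is determined by its letters in places $p_0,\dots,p_1$, so $t\le n^{2(p_1-p_0)}$. By \eqref{E:words},
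\[
\frac{\diam T}{\sep T}\ge\frac{|q|^{p_0-p_1}}{4n}\ge\frac{t^\beta}{4n}
\quad\text{and}\quad
\frac1{\sep T}\ge\frac1{2|\sigma||q|^{p_1}}\ge N^{\gamma-\beta}n^{2\beta p_1}\ge t^\gamma.
\]
Hence $t^m\le4n\Delta_\theta(T)$. The result follows, since $1/m\le2$.
\end{proof}

We now assemble a sequence of moving blocks.

\begin{lemma}\label{L:union}
For $j\ge1$, let $n_j\ge2$ be an integer, and let $q_j,\sigma_j$ be zero-free holomorphic functions on $\DD$ with $|q_j|\le1/(8n_j)$ and $|\sigma_j|\le2^{-j-4}$. Put
\[
B_{j,\lambda}:=2^{-j}+B\bigl(n_j,j^2,q_j(\lambda),\sigma_j(\lambda)\bigr)
\quad\text{and}\quad
E_\lambda:=\{0\}\cup\bigcup_{j\ge1}B_{j,\lambda}.
\]
Then $\lambda\mapsto E_\lambda$ is a holomorphic motion of a compact set. If $S\subset E_\lambda$ is finite and $\#S\ge2$, then all but at most one of its points lie in blocks with
\begin{equation}\label{E:index}
j<\log_2(4/\sep S),
\end{equation}
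and $S$ meets at most $5+\log_2\Delta_1(S)$ of these blocks.
\end{lemma}

\begin{proof}
The block $B_{j,\lambda}$ lies in $D(2^{-j},2^{-j-3})$. These disks are disjoint and shrink to $0$, so $E_\lambda$ is compact. We define the motion by fixing $0$ and keeping the word of every other point unchanged. It is holomorphic in $\lambda$, and injective by \eqref{E:words}.

The origin and the blocks with $2^{-j}\le\frac14\sep S$ lie in a disk of diameter less than $\sep S$, which contains at most one point of $S$. For the last assertion, we may suppose that $S$ is not contained in a single block. Let $j_0$ be the least index of a block that meets $S$. Then $\diam S\ge2^{-j_0-2}$, so at most $5+\log_2(\diam S/\sep S)$ integers $j\ge j_0$ satisfy \eqref{E:index}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:converse}]
If $\cF$ is empty, take $E_\lambda:=\{0\}$. Otherwise, choose a countable subfamily that is dense in $\cF$ for locally uniform convergence. This does not change the infimum in \eqref{E:formula}. List the subfamily as $(b_j,c_j)_{j\ge1}$, with each pair repeated infinitely often.

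Set $n_j:=j+1$ and $N_j:=n_j^{2j^2}$. Since $\DD$ is simply connected, there are holomorphic functions $q_j,\sigma_j$ on $\DD$ with
\[
|q_j|=\tfrac18n_j^{-2b_j}
\quad\text{and}\quad
|\sigma_j|=2^{-j-4}N_j^{b_j-c_j}.
\]
By admissibility, they satisfy the hypotheses of Lemma~\ref{L:union}. Let $\lambda\mapsto E_\lambda$ be the resulting motion. Fix $\lambda\in\DD$ and $\theta\in[0,1)$, and write
\[
m_j:=\max\{b_j(\lambda),(1-\theta)c_j(\lambda)\},\qquad m:=\inf_jm_j\ge1/2.
\]
We must show that $1/\dim^\theta(E_\lambda)=m$.

By \eqref{E:whole}, we have
\[
\Delta_\theta(B_{j,\lambda})\le C_jN_j^{m_j},
\quad\text{where}\quad C_j:=2^{j+5}n_j8^{j^2}.
\]
Now $\log C_j=o(\log N_j)$, and each value of $m_j$ occurs infinitely often. So Proposition~\ref{P:finite} gives $1/\dim^\theta(E_\lambda)\le m$.

For the reverse inequality, let $S\subset E_\lambda$ be finite, with $\#S\ge2$, and put $J:=\log_2(8/\sep S)$. Fewer than $J$ blocks satisfy \eqref{E:index}, and for each of them $n_j\le J$. Apply Lemma~\ref{L:block}, with $\beta=b_j(\lambda)$ and $\gamma=c_j(\lambda)$, to the part of $S$ in each such block. Together with Lemma~\ref{L:union}, this gives
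\[
\#S\le1+16J^5\Delta_\theta(S)^{1/m}.
\]
As $J\le3+(1-\theta)^{-1}\log_2\Delta_\theta(S)$, it follows from Proposition~\ref{P:finite} that $1/\dim^\theta(E_\lambda)\ge m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:converseA}]
Choose $\epsilon>0$ with $1/d\ge1/2+\epsilon$ on $\DD$, and an integer $n$ with $n^{2\epsilon}\ge8$. As in the previous proof, there is a sequence of harmonic functions $b_j$, each repeated infinitely often, such that $\inf_jb_j=1/d$. Apply Lemma~\ref{L:union} with
\[
n_j:=n,\qquad|q_j|=n^{-2b_j}\le\frac1{8n},\qquad\sigma_j:=2^{-j-4}.
\]

Fix $\lambda\in\DD$, and put $N_j:=n^{2j^2}$. By \eqref{E:whole}, we have $\Delta_0(B_{j,\lambda})\le2^{j+5}nN_j^{b_j(\lambda)}$. Since $j=o(\log N_j)$, Proposition~\ref{P:finite} shows that $\overline{\dim}_M(E_\lambda)\ge d(\lambda)$.

On the other hand, apply Lemma~\ref{L:block} with $\theta=1$, $\beta=\gamma=b_j(\lambda)$ and $m=1/d(\lambda)$. Together with Lemma~\ref{L:union}, it shows that every finite $S\subset E_\lambda$ with $\#S\ge2$ satisfies
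\[
\#S\le1+16n^4\bigl(5+\log_2\Delta_1(S)\bigr)\Delta_1(S)^{d(\lambda)}.
\]
Hence $\dim_A(E_\lambda)\le d(\lambda)$. As $\overline{\dim}_M\le\dim_A$, both dimensions equal $d(\lambda)$.
\end{proof}

\section{Applications to quasiconformal maps}\label{S:qc}

\subsection{Distortion of the spectrum}
The definition \eqref{E:star} is designed so that
\begin{equation}\label{E:starc}
\frac12+K\Bigl(\frac1{(1-\theta)\alpha}-\frac12\Bigr)
=\frac1{\alpha^*}+\frac K\alpha\cdot\frac\theta{1-\theta}
=\frac1{(1-\theta^*)\alpha^*}.
\end{equation}
In other words, $\alpha$ and $(1-\theta)\alpha$ both transform according to Astala's formula.

To describe the extremal spectra, put
\[
e_{\theta,\alpha}(\eta):=\max\Bigl\{\frac1\alpha,\ \frac{1-\eta}{(1-\theta)\alpha}\Bigr\}\quad(0\le\eta<1).
\]
Let $P\ge0$ be harmonic on $\DD$. Then
\begin{equation}\label{E:pair}
b:=\frac12+\Bigl(\frac1\alpha-\frac12\Bigr)P,
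\qquad
c:=\frac12+\Bigl(\frac1{(1-\theta)\alpha}-\frac12\Bigr)P
\end{equation}
is an admissible pair. By \eqref{E:star} and \eqref{E:starc}, it satisfies
\begin{equation}\label{E:values}
\max\{b(\lambda),(1-\eta)c(\lambda)\}=
\begin{cases}
e_{\theta,\alpha}(\eta)&\text{if }P(\lambda)=1,\\
e_{\theta^*,\alpha^*}(\eta)&\text{if }P(\lambda)=K.
\end{cases}
\end{equation}
We shall take $P$ to be one of the functions
\[
P_+(\lambda):=\Re\frac{1+\lambda}{1-\lambda},
\qquad
P_-(\lambda):=K\Re\frac{1-\lambda}{1+\lambda},
\]
for which $P_+(0)=P_-(k)=1$ and $P_+(k)=P_-(0)=K$.

\begin{proof}[Proof of Theorem~\ref{T:distortion}]
By Theorem~\ref{T:extension}, we may suppose that $F=f_k$ for some holomorphic motion of $\CC$. Let $(b,c)$ be the pair given by Lemma~\ref{L:main}(ii) with $\lambda_0=0$. Then $b(0)\le1/\alpha$ and $c(0)\le1/((1-\theta)\alpha)$. Apply \eqref{E:Harnack} to $b-1/2$ and to $c-1/2$. Using \eqref{E:star} and \eqref{E:starc}, we obtain
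\[
b(k)\le\frac1{\alpha^*}
\quad\text{and}\quad
(1-\theta^*)c(k)\le\frac1{\alpha^*}.
\]
The inequality in Lemma~\ref{L:main}(ii), with $\lambda=k$ and $\eta=\theta^*$, now gives $\dim^{\theta^*}(F(E))\ge\alpha^*$.

For sharpness, apply Theorem~\ref{T:converse} to the single pair \eqref{E:pair} with $P=P_+$. Extend the resulting motion to $\CC$, and put $F:=f_k$. By \eqref{E:values}, we have $\dim^\theta(E)=\alpha$ and $\dim^\eta(F(E))=1/e_{\theta^*,\alpha^*}(\eta)$. The latter is equal to $\alpha^*$ for $\eta\ge\theta^*$, and is less than $\alpha^*$ for $\eta<\theta^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:pairs}]
That (i) implies (ii) follows from Theorem~\ref{T:distortion}, applied to $F$ and to $F^{-1}$.

Assume (ii). The two monotonicity properties of a profile $\chi$ show that
\begin{equation}\label{E:profile}
\chi(\theta)\ge\alpha\quad\Longrightarrow\quad e_{\theta,\alpha}\ge1/\chi\ \text{ on }[0,1).
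\end{equation}
Let $\cF$ consist of the following pairs \eqref{E:pair}, two for each $\theta\in[0,1)$: the pair with $\alpha=\varphi(\theta)$ and $P=P_+$, and the pair with $\alpha=\psi(\theta)$ and $P=P_-$. By (ii), \eqref{E:values} and \eqref{E:profile}, every $(b,c)\in\cF$ satisfies
\[
\max\{b(0),(1-\eta)c(0)\}\ge\frac1{\varphi(\eta)}
\quad\text{and}\quad
\max\{b(k),(1-\eta)c(k)\}\ge\frac1{\psi(\eta)}
\]
for all $\eta\in[0,1)$. At $\eta=\theta$, the first of the two pairs gives equality on the left, and the second gives equality on the right. Therefore the motion supplied by Theorem~\ref{T:converse} satisfies $\dim^\eta(E_0)=\varphi(\eta)$ and $\dim^\eta(E_k)=\psi(\eta)$ for all $\eta$. Extending it to $\CC$ and taking $F:=f_k$, we obtain (i).
\end{proof}

\subsection{Assouad dimension of quasicircles}
We need Smirnov's symmetrization theorem \cite[Theorem~4]{Sm10}, in the form used in \cite[\S10]{FRY23}.

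\begin{lemma}\label{L:symmetric}
Let $\Gamma$ be a $k$-quasicircle. Then there is a holomorphic motion of $\CC$, satisfying $f_{\overline\lambda}(\overline z)=\overline{f_\lambda(z)}$ for all $\lambda$ and $z$, such that $f_{ik}(\RR)$ is the image of $\Gamma$ under a similarity.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T:Smirnov}]
Restrict this motion to $E:=\RR$, and apply Lemma~\ref{L:main}(i) with $\lambda_0=ik$. We obtain a harmonic function $b\ge1/2$ such that
\[
b(\overline\lambda)=b(\lambda),\qquad b(ik)=\frac1{\dim_A(\Gamma)},\qquad b(0)\ge\frac1{\dim_A(\RR)}=1.
\]
We finish as in \cite[\S10]{FRY23}. The even part of $b-1/2$ has the form $h(\lambda^2)$, where $h\ge0$ is harmonic on $\DD$. Since $b(-ik)=b(ik)$, Harnack's inequality gives
\[
b(ik)-\frac12=h(-k^2)\ge\frac{1-k^2}{1+k^2}\,h(0)\ge\frac12\cdot\frac{1-k^2}{1+k^2}.
\]
Thus $b(ik)\ge1/(1+k^2)$, which is the desired bound.
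\end{proof}

\section{An open problem}\label{S:open}

For the upper Assouad spectrum, and for its two endpoints, we now know exactly which functions of $\lambda$ can occur. For the Assouad dimension, a gap remains between Theorems~\ref{T:Assouad} and~\ref{T:converseA}.

\begin{question}
Does Theorem~\ref{T:converseA} hold without the hypothesis $\sup_\DD d<2$?
\end{question}

The construction used for Theorem~\ref{T:converse} does not decide this. Its sets contain $n\times n$ grids for arbitrarily large $n$. These grids have no effect on $\dim^\theta$ for $\theta<1$, but they force the Assouad dimension to equal $2$. A natural case to examine first is
\[
\frac1{d(\lambda)}=\frac12+\Re\frac{1+\lambda}{1-\lambda}.
\]
A motion realizing this function would give a set of Assouad dimension $2/3$ for which Astala's inequality is an equality for every value of $K$.

\end{document}
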